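\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Leb}{\mathrm{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the scaling laws for\\ higher-dimensional stick percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broman proved that Poisson sticks of length $L$ and radius $1$ in $\BR^d$, $d\geq2$, have a critical intensity of order $L^{-2}$ when their directions are uniform, and of order $L^{-1}$ when they are parallel. We give a short proof of both results. By projecting onto a plane, we reduce the geometry behind the main bound to two linear equations in two unknowns. The proof gives smaller constants in the upper bounds, and it shows that the order is $L^{-2}$ for every fixed orientation distribution other than the parallel ones.
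\end{abstract}

\section{Introduction}

Percolation of random line segments in the plane was studied by Roy \cite{R}, and it is one of the standard examples of continuum percolation \cite{MR}. In three dimensions the segments must be thickened in order to meet. The resulting model of random rods has long been used in physics, where its threshold is estimated by the inverse of the so-called excluded volume \cite{BAAW}. Broman \cite{B} found the order of the threshold for long sticks in every dimension, and Broman and Tykesson \cite{BT} have since treated the hyperbolic plane.

The model is as follows (see Section \ref{sec:model} for details). Each point of a Poisson process of intensity $\lambda$ in $\BR^d$ is the center of a stick of length $L$ and radius $1$. The directions of the sticks are independent, with a common distribution $\Theta$. The union of the sticks has an unbounded component once $\lambda$ exceeds a critical value $\lambda_{c,\Theta}(L)$. We write $\lambda_{c,u}(L)$ for this value in the \emph{uniform} case, where $\Theta$ is rotation invariant, and $\lambda_{c,r}(L)$ in the \emph{rigid} case, where all sticks are parallel. Our purpose is to give a short proof of the two main results of \cite{B}.

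\begin{theorem}[Broman]\label{thm:uniform}
Let $d\geq2$. There are constants $0<c<C<\infty$, depending on $d$ alone, such that
\[
cL^{-2}\leq\lambda_{c,u}(L)\leq CL^{-2}\qquad\text{for all }L\geq1.
\]
\end{theorem}

\begin{theorem}[Broman]\label{thm:rigid}
Let $d\geq2$. There are constants $0<c<C<\infty$, depending on $d$ alone, such that
\[
cL^{-1}\leq\lambda_{c,r}(L)\leq CL^{-1}\qquad\text{for all }L\geq1.
\]
\end{theorem}

\noindent
{\bf Remark:} In \cite{B} these are stated for large $L$, and are derived from more general versions with explicit constants. We prove such versions as well, and our bounds imply those of \cite{B} with one exception. The explicit constant in the general lower bound of \cite{B} is recovered only for $d\leq40$. It turns out to be incorrect in high dimensions, and we replace it with one that is valid for all $d$ (see Section \ref{sec:alt}).

\medskip

The question of how the scaling depends on $\Theta$ is raised in \cite{B}. When $\Theta$ does not vary with $L$, our proof answers it at no extra cost.

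\begin{theorem}\label{thm:general}
Let $d\geq2$, and suppose that $\Theta$ is not concentrated on a pair of opposite directions. There are constants $0<c<C<\infty$, depending on $d$ and $\Theta$, such that $cL^{-2}\leq\lambda_{c,\Theta}(L)\leq CL^{-2}$ for all $L\geq1$.
\end{theorem}

The hard part of these results is the upper bound of order $L^{-2}$. The proof in \cite{B} builds a cluster from nearly horizontal and nearly vertical sticks, each of which must hit its predecessor inside a prescribed $d$-dimensional box and then reach the next box. This calls for estimates on spherical caps and on the measure of segments joining two small balls, and for a disjointness argument that allows the latter to be summed. We keep the two families of sticks and the comparison with a planar lattice, but we let the cluster wander freely in all coordinates except the first two. None of these estimates is then needed. For the lower bounds, we count paths instead of constructing a coupling with a branching process.

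The probabilistic tools are not new. Cells of the form (planar box)$\,\times\,\BR^{d-2}$ were used by Gou\'er\'e and Marchand \cite{GoM} for balls in high dimension, a problem which goes back to Penrose \cite{P}. Lifting a cluster exploration through a projection is the idea behind Theorem 1 of Benjamini and Schramm \cite{BS}, and site-by-site comparison with Bernoulli percolation is familiar from Grimmett and Marstrand \cite{GrM}. Path counting is classical. Our contribution is the observation that, for sticks, the lifting costs a factor which does not depend on $L$.

Section \ref{sec:model} defines the model and Section \ref{sec:alt} states the explicit bounds. The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Appendix \ref{app} compares our constants with those of \cite{B}, and is not used in the proofs of the theorems.

\section{The Poisson stick model}\label{sec:model}

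Fix $d\geq2$. We write $o$ for the origin, $e_1,\dots,e_d$ for the standard basis and $\BS$ for the unit sphere of $\BR^d$. The set of points within distance $r$ of $A\subset\BR^d$ is $A^{+r}$. We split vectors as
\[
x=(\bar x,\hat x)\in\BR^2\times\BR^{d-2},
\]
and call $\bar x$ the \emph{shadow} of $x$. The unit ball of $\BR^n$ has volume $\kappa_n=\pi^{n/2}/\Gamma(n/2+1)$, with $\kappa_0=1$. Thus
\[
b_d:=2^{d-2}\kappa_{d-2}
\]
is the volume of a ball of radius $2$ in $\BR^{d-2}$.

\subsection{The general model}

Given $L>0$, the \emph{stick} associated with $z=(x,p)\in\BR^d\times\BS$ is
\[
S_z=S_{x,p}=\{x+sp:|s|\leq L/2\}^{+1}.
\]
Consequently, $S_{x,p}$ meets $S_{y,q}$ if and only if
\begin{equation}\label{eq:meet}
\|(x+sp)-(y+tq)\|\leq2\quad\text{for some }s,t\in[-L/2,L/2].
\end{equation}
Let $\Theta$ be a probability measure on $\BS$, and let $\Pi^\lambda$ be a Poisson process on $\BR^d\times\BS$ with intensity measure $\mu_\lambda=\lambda\,\Leb\otimes\Theta$. We say that \emph{percolation} occurs if $\bigcup_{z\in\Pi^\lambda}S_z$ has an unbounded connected component. By ergodicity this event has probability $0$ or $1$ (see \cite[Section 2.1]{MR}), and we set
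\[
\lambda_{c,\Theta}(L)=\inf\{\lambda>0:\BP(\text{percolation})=1\}.
\]
Almost surely, each bounded set meets only finitely many sticks. The graph on $\Pi^\lambda$ which joins two points when their sticks meet is therefore locally finite, and percolation occurs exactly when this graph has an infinite component.

\subsection{The two special cases}

The uniform case is $\Theta=\CH$, the rotation invariant probability measure on $\BS$. The rigid case is $\Theta=\delta_{e_2}$. The critical value is unchanged when $\Theta$ is rotated, and $S_{x,p}=S_{x,-p}$, so any $\Theta$ concentrated on two opposite directions is equivalent to the rigid case.

\section{Explicit statements}\label{sec:alt}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $L>0$.
\begin{itemize}
\item[(i)] For every $\Theta$,
\[
\lambda_{c,\Theta}(L)\geq\frac{1}{b_dL^2+2^d\kappa_{d-1}L+2^d\kappa_d}.
\]
\item[(ii)] Let $\beta,\eta>0$. Suppose that $E_0,E_1\subset\BS$ each have $\Theta$-measure at least $\beta$, and that
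\begin{equation}\label{eq:det}
|\det(\bar p,\bar q)|\geq\eta\quad\text{for all }p\in E_0,\ q\in E_1.
\end{equation}
Then
\[
\lambda_{c,\Theta}(L)\leq\frac{40}{\beta\eta^2b_d}\,L^{-2}.
\]
\item[(iii)] If $\Theta\geq\delta\CH$ for some $\delta>0$, then
\[
\lambda_{c,\Theta}(L)\leq\frac{960\,d^2}{\delta b_d}\,L^{-2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:uniform} and \ref{thm:general} from Theorem \ref{thm:main}]
For $L\geq1$, both lower bounds follow from (i). The upper bound of Theorem \ref{thm:uniform} is (iii) with $\delta=1$. In Theorem \ref{thm:general}, the support of $\Theta$ contains two linearly independent vectors, and after a rotation we may assume that they span the same plane as $e_1,e_2$. Their shadows then have nonzero determinant. Small neighborhoods $E_0,E_1$ of the two vectors have positive measure and satisfy \eqref{eq:det} for some $\eta>0$, so (ii) applies.
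\end{proof}

Here is the informal reason why the exponent is the same in all dimensions. Fix one stick and the direction of a second. The two axes have crossing shadows when the shadow of the second center lies in a planar region with area of order $L^2$. Given such a crossing, the sticks meet as soon as the other $d-2$ coordinates of that center lie in a certain ball of radius $2$. We have no control over the position of this ball, but its volume is always $b_d$. An exploration of the cluster therefore finds at least what it would find among planar segments of intensity $b_d\lambda$, and for those the order $L^{-2}$ is forced by scaling.

In the rigid case we prove the following, which contains Theorem \ref{thm:rigid}.

\begin{theorem}\label{thm:rigid2}
For all $d\geq2$ and $L>0$,
\[
\frac{1}{2^d\kappa_{d-1}(L+2)}\leq\lambda_{c,r}(L)\leq\frac{2^{d+1}}{\kappa_{d-1}}\,L^{-1}.
\]
\end{theorem}

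\noindent
{\bf Remarks:} Theorem \ref{thm:rigid2} improves both bounds of \cite[Theorem 3.2]{B}. Theorem \ref{thm:main}(iii) improves the upper bound of \cite[Theorem 3.1]{B} and removes the condition $L>200\sqrt d$. The lower bound stated in \cite[Theorem 3.1]{B} is
\begin{equation}\label{eq:printed}
\lambda_{c,\Theta}(L)\geq\frac{1}{2^d\kappa_{d-1}}\,L^{-2}\quad\text{for all }\Theta\text{ and }L>\pi.
\end{equation}
Part (i) implies \eqref{eq:printed} for $d\leq40$, while part (ii) shows that \eqref{eq:printed} is false for $d\geq10^6$. We do not determine the dimension at which it first fails. These comparisons are verified in Appendix \ref{app}.

The discrepancy comes from the covering step in \cite[Section 4]{B}. There, a stick $S$ is covered by balls of radius $2$ and the axes which hit these balls are counted, whereas it is the larger set $S^{+1}$ that has to be covered. Only the value of the constant is affected.

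\section{The lower bounds}\label{sec:lower}

We show that the expected number of paths of $n$ sticks decays geometrically. The rate is governed by the excluded volume, which for $d=3$ was computed by Onsager \cite{O}.

\begin{lemma}[\bf Excluded volume]\label{lem:vol}
Let $p,q\in\BS$ make an angle $\varphi\in[0,\pi]$. For every $x\in\BR^d$, the set of $y$ such that $S_{y,q}$ meets $S_{x,p}$ has volume
\[
V(p,q)=b_dL^2\sin\varphi+2^d\kappa_{d-1}L+2^d\kappa_d.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:meet} the set is $x+P^{+2}$, where $P=\{sp-tq:|s|,|t|\leq L/2\}$ is a rhombus of side $L$. Sort the points of $P^{+2}$ according to their nearest point in $P$. The relative interior of $P$ contributes $b_dL^2\sin\varphi$. Each of the four sides contributes half of a cylinder of length $L$ and radius $2$. The four corners contribute sectors which fit together into one ball of radius $2$. Adding up gives the formula. If $q=\pm p$, then $P$ is a segment of length $2L$ and the formula is immediate.
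\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:rigid2}]
Let $V$ be the supremum of $V(p,q)$ over $p,q$ in the support of $\Theta$, and let $\lambda<1/V$. For an integer $R\geq1$, let $N_{n,R}$ be the number of sequences $(z_0,\dots,z_n)$ of distinct points of $\Pi^\lambda$ such that $z_0$ has its center within distance $R$ of $o$ and $S_{z_i}$ meets $S_{z_{i-1}}$ for $1\leq i\leq n$. By the multivariate Mecke formula \cite[Chapter 4]{LP}, $\BE[N_{n,R}]$ is the $\mu_\lambda^{\otimes(n+1)}$-measure of the set of sequences with these two properties. Integrating out $z_n,\dots,z_0$ in turn gives
\[
\BP(N_{n,R}\geq1)\leq\BE[N_{n,R}]\leq\lambda\kappa_dR^d(\lambda V)^n\longrightarrow0\qquad(n\to\infty).
\]
If percolation occurs, there is an $R$ such that $N_{n,R}\geq1$ for all $n$. Percolation thus has probability $0$, and $\lambda_{c,\Theta}(L)\geq1/V$. Theorem \ref{thm:main}(i) follows from Lemma \ref{lem:vol} and $\sin\varphi\leq1$. In the rigid case $\varphi=0$, and since $\kappa_d\leq2\kappa_{d-1}$ we get $V\leq2^d\kappa_{d-1}(L+2)$.
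\end{proof}

\section{The upper bounds}\label{sec:upper}

Both upper bounds come from a comparison with Bernoulli site percolation on $\BZ^2$, about which we need one fact: if sites are open independently with probability $\alpha>3/4$, then the open cluster of the origin is infinite with positive probability. Liggett \cite{L} proved this even for oriented paths. We use it with $\alpha=1-e^{-2}$, a value for which the elementary Peierls argument would also do.

\begin{lemma}[\bf Comparison with site percolation]\label{lem:explore}
Let $(A_v)_{v\in\BZ^2}$ be nonempty, pairwise disjoint, measurable subsets of $\BR^d\times\BS$. Suppose that for all neighbors $u,v\in\BZ^2$ and every $z\in A_u$,
\begin{equation}\label{eq:crit}
\mu_\lambda(\{z'\in A_v:S_{z'}\cap S_z\neq\emptyset\})\geq2.
\end{equation}
Then percolation occurs almost surely.
\end{lemma}

\begin{proof}
We test sites one at a time, and attach a point $z_v\in\Pi^\lambda\cap A_v$ to each site $v$ that we accept. When several points are available, we take the one whose center is closest to $o$. By \eqref{eq:crit}, the event $\Pi^\lambda\cap A_o\neq\emptyset$ has positive probability. Condition on it, declare $o$ tested and accepted, and pick $z_o$.

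At each step, take the first pair of neighbors $(u,v)$, in some fixed enumeration, with $u$ accepted and $v$ untested. Stop if there is no such pair. Otherwise, test $v$ by looking in $\Pi^\lambda\cap A_v$ for a point whose stick meets $S_{z_u}$. The earlier steps looked only at sets disjoint from $A_v$. By \eqref{eq:crit}, the conditional probability $\alpha'$ of finding such a point, given the past, is therefore at least $\alpha=1-e^{-2}$. If we find one, we call it $z_v$ and accept $v$ with probability $\alpha/\alpha'$, using an independent coin. In all other cases we reject $v$.

Given the past, each test leads to acceptance with probability exactly $\alpha$. The outcomes thus have the same law as when the same rule is run on site percolation with parameter $\alpha$ and $o$ open, accepting the sites that are open. There, the procedure never stops if the cluster of $o$ is infinite. Hence, with positive probability, we accept infinitely many sites. The corresponding points $z_v$ are distinct, and each is joined to $z_o$ by a chain of intersecting sticks. So percolation has positive probability, and hence probability $1$.
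\end{proof}

\subsection{The upper bounds of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $a=\eta L/\sqrt{20}$, and tile the plane by the squares $Q_v=a(v+[0,1)^2)$, $v\in\BZ^2$. Assign directions as on a checkerboard: let $E_v=E_0$ if $v_1+v_2$ is even, and $E_v=E_1$ if it is odd. We apply Lemma \ref{lem:explore} to the sets
\[
A_v=\{(y,q):\bar y\in Q_v,\ q\in E_v\},
\]
which put no restriction on $\hat y$.

Let $u,v$ be neighbors and let $(x,p)\in A_u$. Fix $\bar y\in Q_v$ and $q\in E_v$. The two squares form an $a\times2a$ rectangle, so $w=\bar y-\bar x$ satisfies $\|w\|\leq\sqrt5\,a=\eta L/2$. By \eqref{eq:det} and Cramer's rule, the equation $\bar x+s\bar p=\bar y+t\bar q$ has the solution
\[
s=\frac{\det(w,\bar q)}{\det(\bar p,\bar q)},\qquad t=\frac{\det(w,\bar p)}{\det(\bar p,\bar q)},
\]
and $|s|,|t|\leq\|w\|/\eta\leq L/2$ because $\|\bar p\|,\|\bar q\|\leq1$. For any $y=(\bar y,\hat y)$, the points $x+sp$ and $y+tq$ now have the same shadow, so that
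\[
\|(x+sp)-(y+tq)\|=\|\hat y-(\hat x+s\hat p-t\hat q)\|.
\]
Since $s$ and $t$ do not depend on $\hat y$, it follows from \eqref{eq:meet} that $S_{y,q}$ meets $S_{x,p}$ for all $\hat y$ in a ball of radius $2$ in $\BR^{d-2}$. This ball has volume $b_d$. (For $d=2$ there is no variable $\hat y$, the sticks always meet, and $b_2=1$.) Integrating over $\bar y\in Q_v$ and $q\in E_v$, we find
\[
\mu_\lambda(\{(y,q)\in A_v:S_{y,q}\cap S_{x,p}\neq\emptyset\})\geq\lambda a^2\beta b_d=\frac{\lambda\beta\eta^2b_dL^2}{20}.
\]
Thus \eqref{eq:crit} holds for $\lambda=40/(\beta\eta^2b_dL^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For $i=0,1$, let $E_i$ be the set of $p\in\BS$ such that $\|\bar p\|^2\geq1/d$ and $\bar p$ makes an angle of at most $\pi/6$ with one of $\pm\bar e_{i+1}$. If $p\in E_0$ and $q\in E_1$, the angle between $\bar p$ and $\bar q$ lies in $[\pi/6,5\pi/6]$, so \eqref{eq:det} holds with $\eta=1/(2d)$.

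Under $\CH$, the direction of $\bar p$ is uniform and independent of $\|\bar p\|$. Moreover, for $d\geq3$ the vector $\hat p$ is uniform in the unit ball of $\BR^{d-2}$ (Archimedes' theorem). Hence, for every $d\geq2$,
\[
\CH(E_i)=\frac13\Big(1-\frac1d\Big)^{(d-2)/2}\geq\frac13\Big(1-\frac1d\Big)^{d/2}\geq\frac16,
\]
by Bernoulli's inequality. Now apply (ii) with $\beta=\delta/6$.
\end{proof}

\subsection{The upper bound of Theorem \ref{thm:rigid2}}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:rigid2}]
Consider the disjoint sets
\[
A_v=\big\{(x,e_2):\|(x_1-v_1,x_3,\dots,x_d)\|<1/2,\ \ v_2L/2\leq x_2<(v_2+1)L/2\big\}.
\]
Let $u,v$ be neighbors. The centers of a stick from $A_u$ and a stick from $A_v$ differ by less than $L$ along $e_2$ and by less than $2$ orthogonally to $e_2$, so the sticks meet by \eqref{eq:meet}. The left-hand side of \eqref{eq:crit} therefore equals
\[
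\mu_\lambda(A_v)=\lambda\kappa_{d-1}2^{-(d-1)}\frac L2,
\]
which is $2$ when $\lambda=2^{d+1}/(\kappa_{d-1}L)$. Lemma \ref{lem:explore} completes the proof.
\end{proof}

\appendix
\section{Comparison of constants}\label{app}

Here we verify the remarks at the end of Section \ref{sec:alt}.

\subsection{The rigid case}

In our notation, \cite[Theorem 3.2]{B} gives the lower bound $(\sqrt\pi\,2^d\kappa_{d-1}L)^{-1}$ for $L>3$ and the upper bound $4\sqrt\pi\,2^d/(\kappa_{d-1}L)$ for $L>10$. Both follow from Theorem \ref{thm:rigid2}, since $L+2<\sqrt\pi L$ for $L>3$, and $2<4\sqrt\pi$.

\subsection{The general upper bound}

The upper bound of \cite[Theorem 3.1]{B}, for distributions with density at least $\delta$, is $B_d\,\delta^{-1}L^{-2}$ with
\[
B_d=\frac{20(1000\sqrt d)^d\sqrt d\;\Gamma(2d-1)}{9\cdot2^{5(d-2)}\pi^{d/2-2}\Gamma(d/2)^3}.
\]
Since $\log\Gamma$ is convex and vanishes at $1$, we have $\Gamma(d/2)^4\leq\Gamma(2d-3)\leq\Gamma(2d-1)$. Therefore
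\[
B_db_d=\frac{20\pi}{9}\cdot\frac{1000^d}{16^{d-2}}\cdot d^{(d+1)/2}\cdot\frac{\Gamma(2d-1)}{\Gamma(d/2)^4}\geq10^6d^{(d+1)/2}>960\,d^2,
\]
so the bound of Theorem \ref{thm:main}(iii) is the smaller one.

\subsection{The general lower bound}

The ratios $r_n=\kappa_n/\kappa_{n-1}=\int_{-1}^1(1-t^2)^{(n-1)/2}\,dt$ are decreasing, and $r_nr_{n-1}=2\pi/n$. Hence
\begin{equation}\label{eq:ratio}
r_n\leq\sqrt{2\pi/n}\leq r_{n-1}\qquad(n\geq2).
\end{equation}
Put $\xi=\sqrt{d/(2\pi)}$. For $L>\pi$, \eqref{eq:ratio} gives
\[
\frac{b_dL^2+2^d\kappa_{d-1}L+2^d\kappa_d}{2^d\kappa_{d-1}L^2}
=\frac1{4r_{d-1}}+\frac1L+\frac{r_d}{L^2}
\leq\frac\xi4+\frac1\pi+\frac1{\pi^2\xi}.
\]
The right-hand side is convex in $\xi$, and is less than $0.64$ at $d=2$ and less than $0.99$ at $d=40$. So Theorem \ref{thm:main}(i) implies \eqref{eq:printed} for $2\leq d\leq40$.

Finally, take $\Theta=\frac12(\delta_{e_1}+\delta_{e_2})$. Theorem \ref{thm:main}(ii) applies with $E_0=\{e_1\}$, $E_1=\{e_2\}$, $\beta=1/2$ and $\eta=1$, and gives
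\[
\lambda_{c,\Theta}(L)\leq\frac{80}{b_d}\,L^{-2}=\frac{320\,r_{d-1}}{2^d\kappa_{d-1}}\,L^{-2}.
\]
By \eqref{eq:ratio}, $320\,r_{d-1}<1$ for $d\geq10^6$, so \eqref{eq:printed} fails in these dimensions.

\end{document}
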